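# A short proof of the sharp higher order Adams–Cianchi inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp exponential trace inequalities of Roychowdhury and Spector for $\nabla^k u$ and for Riesz potentials in critical Lorentz spaces. The critical constant is reached by differentiating one explicit function, which replaces the Adams–Garsia lemma. The potential is estimated only on indicator functions. A single chain rule formula gives both the sharp representation of $u$ and the optimality of the constant. It also answers a question of Roychowdhury and Spector on the weak-type endpoint.

## 1. Introduction

Let $n\ge2$, and let $\omega_n$ be the volume of the unit ball in $\mathbb R^n$. Let $\Omega$ be an open set contained in a ball of radius $R$. Functions on $\Omega$ are extended by zero. For $1<p,q<\infty$ put $q'=q/(q-1)$, $p'=p/(p-1)$, and
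$$\|f\|_{p,q}^q=\int_0^\infty\big(\sigma^{1/p}f^*(\sigma)\big)^q\,\frac{d\sigma}{\sigma},$$
where $f^*$ is the nonincreasing rearrangement of $|f|$.

The space $W_0^kL^{p,q}(\Omega)$ consists of those $u$ whose extension is $k$ times weakly differentiable on $\mathbb R^n$ with $\|\nabla^ku\|_{p,q}<\infty$. As usual for traces, $u(x)$ means the limit of the averages of $u$ over $B(x,r)$ as $r\to0$.

Define $\ell=\ell^k_n$ and the Riesz potential by
$$\big|\nabla^k\log|x|\big|=\frac{\sqrt\ell}{|x|^k},\qquad I_\alpha f=\frac{|x|^{\alpha-n}*f}{\gamma(\alpha)},\qquad \gamma(\alpha)=\frac{\pi^{n/2}2^\alpha\Gamma(\alpha/2)}{\Gamma((n-\alpha)/2)}.$$
The constant $\ell$ exists by rotation invariance and homogeneity. It is positive because $\log|x|$ is not a polynomial.

Let $0<d\le n$, and let $\nu$ be a positive Borel measure on $\Omega$ with
$$\nu(B(x,r))\le Mr^d\qquad(x\in\mathbb R^n,\ r>0).\tag{1}$$
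For sharpness we also assume that, for some $x_0\in\Omega$ and $C_0,r_0>0$,
$$\nu(B(x_0,r))\ge C_0r^d\qquad(0<r\le r_0).\tag{2}$$

**Theorem** (Roychowdhury–Spector [RS, Theorems 1.1 and 1.2]). *Let $1<q<\infty$ and assume (1).*

*(a) Let $1\le k<n$ be an integer, $p=n/k$, and $\beta_\nabla=d\,n^{q'/q}\,\omega_n^{kq'/n}\,\ell^{q'/2}$. If $u\in W_0^kL^{p,q}(\Omega)$, $\|\nabla^ku\|_{p,q}\le1$ and $\beta\le\beta_\nabla$, then*
$$\int_\Omega e^{\beta|u|^{q'}}\,d\nu\le C.$$

*(b) Let $0<\alpha<n$, $p=n/\alpha$, and $\beta_I=\frac dn\,\gamma(\alpha)^{q'}\omega_n^{-(n-\alpha)q'/n}$. If $f\in L^{p,q}(\Omega)$, $\|f\|_{p,q}\le1$ and $\beta\le\beta_I$, then*
$$\int_\Omega e^{\beta|I_\alpha f|^{q'}}\,d\nu\le C.$$

*(c) If (2) also holds, there is no uniform bound in (a) for any $\beta>\beta_\nabla$, or in (b) for any $\beta>\beta_I$.*

Our proof gives $C=C(p,q)MR^d$ with an explicit $C(p,q)$.

### Previous work

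For Lebesgue measure and $q=p$, part (a) is due to Moser [Mo] for $k=1$ and to Shafrir and Spector [SS] in general. Part (b) in that setting is due to Adams [A2]. Lorentz norms were treated by Alvino, Ferone and Trombetti [AFT] and by Alberico [Al].

For measures satisfying (1), Cianchi [C] proved the case $k=1$, and Fontana and Morpurgo [FM1] proved (b) for $q=p$. Moser's inequality itself has several other proofs, for example [Ma] and [Ha].

The only proof of the full theorem that I know is that of [RS]. It follows Adams's scheme and imports three results.

1. **The Adams–Garsia lemma** [A2]. It is proved by bounding the measure of every sublevel set of the exponent, through a comparison of pairs of points in that set.
2. **The two-measure O'Neil lemma** of [FM1, FM2]. It rests in turn on Adams's weak-type trace theorem for potentials (see [A1], [FM1, (21)]), used at an auxiliary pair of subcritical exponents.
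3. **The sharp representation formula** of [S, SS]. Its proof shows by contradiction that a certain distribution is supported at the origin. It then applies Schwartz's structure theorem and finds the constant from a family of truncated logarithms.

### What is new

We keep Adams's plan of passing from $u$ to a potential and then to one variable, but we quote none of these results.

- The first is replaced by a **monotone quantity** (Lemma 1). One differentiation gives a pointwise bound on the exponent that can be integrated directly. This is the main new idea, and I have not found it in the literature.
- The second is replaced by **one estimate for indicator functions** (Lemma 2). No trace theorem or subcritical Lebesgue space is needed. The devices used, slicing the function and splitting the kernel, go back to O'Neil [O] and Hedberg [He].
- The third is derived from **the fundamental theorem of calculus** in the variable $\log(1/|x|)$ (Lemma 3).

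Beyond basic facts on integration and weak derivatives, we use only the inequalities of Hölder and Young. Sections 2–5 contain the whole proof. Section 6 answers [RS, Open Question 1.7].

## 2. A monotone quantity

**Lemma 1.** *Let $\phi\ge0$ satisfy $\int_0^\infty\phi^q\le1$, and let $b\ge0$. Put*
$$E(t)=\int_t^\infty\phi^q,\qquad V(t)=\int_0^t\phi+bE(t)^{1/q}.$$
*Then there is $T\ge0$ such that, with $L=(2b)^{q'}$ and $c=1/(q'2^{q+2})$,*
$$V(t)^{q'}\le t+L-c\min\{t,|t-T|\}\qquad(t\ge0).$$

*Proof.* We must bound $H=t+L-V^{q'}$ from below. Hölder's inequality, first for integrals and then for sums of two terms, gives
$$V\le t^{1/q'}(1-E)^{1/q}+L^{1/q'}(E/2)^{1/q}\le(t+L)^{1/q'}(1-E/2)^{1/q}.\tag{3}$$
Since $(1-E/2)^{q'/q}\le(1-E/2)^{1/q}\le1-E/(2q)$, it follows that
$$0\le(t+L)E\le2qH.\tag{4}$$

The function $E^{1/q}$ is continuous, nonincreasing, and locally absolutely continuous where it is positive. Hence $V$ is locally absolutely continuous and $V'\le\phi$ almost everywhere. By (3) and Young's inequality,
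$$(V^{q'})'\le q'(t+L)^{1/q}\phi\le\tfrac12+A(t+L)\phi^q,\qquad A=\tfrac{q'}{q}\,2^{q-1}.$$
Now define
$$J=H-A(t+L)E.$$
Since $E'=-\phi^q$, the terms containing $\phi^q$ cancel when we differentiate. Together with (4) and $2qA\ge1$, this gives
$$J'\ge\tfrac12-AE\quad\text{a.e.},\qquad |J|\le2qA\,H.\tag{5}$$

Note that $c=1/(8qA)$. Let $t_0$ be the first $t\ge0$ with $AE(t)\le\frac14$. For $t<t_0$, (4) gives $H\ge ct$.

On $[t_0,\infty)$ we have $J'\ge\frac14$. Let $T$ be the first point of this interval at which $J\ge0$. Then $|J(t)|\ge|t-T|/4$ for all $t\ge t_0$, so (5) gives $H\ge c|t-T|$ there. ∎

## 3. Potentials: proof of (b)

Put
$$\kappa=\frac dn,\qquad \delta=\frac{\kappa}{pp'},\qquad K(x)=(\omega_n|x|^n)^{-1/p'}.$$
After multiplying $\nu$ by $\omega_n^\kappa/M$, we may assume that $\nu(B)\le|B|^\kappa$ for every ball $B$. Then
$$|\{y:K(x-y)>\lambda\}|=\lambda^{-p'},\qquad \nu\{x:K(x-y)^\kappa>\lambda\}\le\lambda^{-p'}.$$
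Since $\int_0^\infty\min\{a,\lambda^{-p'}\}\,d\lambda=pa^{1/p}$, all Borel sets $S$ and $X$ satisfy
$$\int_SK(x-y)\,dy\le p|S|^{1/p},\qquad \int_XK(x-y)^\kappa\,d\nu(x)\le p\,\nu(X)^{1/p}.\tag{6}$$
Write $\langle g\rangle_X=\nu(X)^{-1}\int_Xg\,d\nu$.

**Lemma 2.** *Let $s>0$, and let $S,X\subset\Omega$ be Borel sets with $\nu(X)\ge2^{pp'}s^\kappa$. Then*
$$\langle K*1_S\rangle_X\le\Psi(|S|),\qquad\text{where }\ \Psi(\sigma)=p\,\sigma^{1/p}\min\{1,(\sigma/s)^\delta\}.$$

*Proof.* Let $\sigma=|S|$. If $\sigma\ge s$ or $\sigma=0$, use the first inequality in (6). Otherwise put $\varepsilon=\frac12(\sigma/s)^\delta<1$. The hypothesis gives $(\sigma^\kappa/\nu(X))^{1/p'}\le\varepsilon^p$.

The integral of $K$ over the centred ball of volume $\varepsilon^p\sigma$ is $p\varepsilon\sigma^{1/p}$. Outside that ball $K\le\varepsilon^{1-p}\sigma^{-1/p'}$, and so $K^{1-\kappa}\le\varepsilon^{1-p}\sigma^{(\kappa-1)/p'}$. Hence
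$$K*1_S(x)\le p\varepsilon\sigma^{1/p}+\varepsilon^{1-p}\sigma^{(\kappa-1)/p'}\int_SK(x-y)^\kappa\,dy.$$
Average over $X$ and use the second inequality in (6):
$$\langle K*1_S\rangle_X\le p\sigma^{1/p}\Big(\varepsilon+\varepsilon^{1-p}\big(\sigma^\kappa/\nu(X)\big)^{1/p'}\Big)\le2p\varepsilon\sigma^{1/p}=\Psi(\sigma).\qquad∎$$

*Proof of (b).* We may assume that $f\ge0$ is Borel and that $\beta=\beta_I$. Then $\beta(I_\alpha f)^{q'}=\kappa(K*f)^{q'}$. Define
$$\phi(r)=\sigma^{1/p}f^*(\sigma),\qquad\text{where }\sigma=|\Omega|e^{-r},$$
so that $\int_0^\infty\phi^q=\|f\|_{p,q}^q\le1$. Let $V$ be as in Lemma 1, with $b=2\delta^{-1/q'}$.

Fix $t\ge0$, put $s=|\Omega|e^{-t}$, and suppose that $\nu(X)\ge2^{pp'}s^\kappa$. Writing $f=\int_0^\infty1_{\{f>\lambda\}}\,d\lambda$ and applying Lemma 2, we get
$$\begin{aligned}\langle K*f\rangle_X&\le\int_0^\infty\Psi(|\{f>\lambda\}|)\,d\lambda=\int_0^{|\Omega|}f^*(\sigma)\Psi'(\sigma)\,d\sigma\\&=\int_0^t\phi(r)\,dr+(1+p\delta)\int_t^\infty e^{-\delta(r-t)}\phi(r)\,dr\le V(t).\end{aligned}$$
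The last step uses Hölder's inequality and $p\delta\le1$.

This conclusion is impossible for $X=\{x\in\Omega:K*f(x)>V(t)\}$. That set therefore has $\nu$-measure less than $2^{pp'}s^\kappa$, so
$$\nu\{K*f>V(t)\}\le me^{-\kappa t},\qquad m=\nu(\Omega)+2^{pp'}|\Omega|^\kappa.$$
In other words, the nonincreasing rearrangement $U$ of $K*f$ with respect to $\nu$ satisfies $U(me^{-\kappa t})\le V(t)$. Since $m\ge\nu(\Omega)$, Lemma 1 gives
$$\begin{aligned}\int_\Omega e^{\kappa(K*f)^{q'}}d\nu&\le\int_0^me^{\kappa U(z)^{q'}}dz\le\kappa m\int_0^\infty e^{\kappa(V(t)^{q'}-t)}\,dt\\&\le\kappa m\,e^{\kappa L}\int_0^\infty\big(e^{-\kappa ct}+e^{-\kappa c|t-T|}\big)\,dt\le\frac{3m\,e^{\kappa L}}{c}.\end{aligned}\tag{7}$$
Here $\kappa L=4^{q'}pp'$ and $m\le(1+2^{pp'})\,\omega_n^\kappa R^d$. Undoing the normalization of $\nu$ gives (b) with $C=C(p,q)MR^d$. ∎

## 4. Derivatives: proof of (a)

Let $\tau(x)=\log(1/|x|)$. For smooth $G:\mathbb R\to\mathbb R$, induction on $k$ gives
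$$\nabla^k(G\circ\tau)=\sum_{j=1}^kG^{(j)}(\tau)\,P_j\qquad\text{on }\mathbb R^n\setminus\{0\}.\tag{8}$$
The tensors $P_j$ are smooth, homogeneous of degree $-k$, and independent of $G$. Taking $G(t)=t$ shows that $P_1=\nabla^k\tau$, so $|P_1(x)|=\sqrt\ell\,|x|^{-k}$.

**Lemma 3** (the formula of [S, SS]). *Let $\Phi(y)=(n\omega_n\ell)^{-1}|y|^{2k-n}\nabla^k\tau(y)$. For $u\in C_c^\infty(\mathbb R^n)$,*
$$u(x)=\int_{\mathbb R^n}\Phi(y-x)\cdot\nabla^ku(y)\,dy.\tag{9}$$

*Proof.* We may take $x=0$. Orthogonal maps preserve $\tau$ and the inner product of tensors. So neither side changes when $u$ is replaced by $u\circ Q$ with $Q\in O(n)$. Averaging over $Q$, we may assume that $u$ is radial.

Then $u=G\circ\tau$ with $G(t)=u(e^{-t}e_1)$. The function $G$ vanishes near $-\infty$. As $t\to+\infty$, we have $G(t)\to u(0)$ and $G^{(j)}(t)=O(e^{-t})$ for $j\ge1$. By (8) and polar coordinates, the right side of (9) equals
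$$\frac1{n\omega_n\ell}\sum_{j=1}^k\Big(\int_{S^{n-1}}P_1\cdot P_j\Big)\int_{\mathbb R}G^{(j)}(t)\,dt.$$
The term $j=1$ contributes $u(0)$, and all the other terms vanish. ∎

*Proof of (a).* Let $u$ be as in (a), and put $f=|\nabla^ku|$. Weak derivatives vanish almost everywhere on a level set, so $f=0$ almost everywhere outside $\Omega$. Also $f\in L^1$. By mollification, (9) holds for Lebesgue almost every $x$.

Since $\nu$ may be singular, we check that (9) holds at every $x$ where $K*f(x)<\infty$. The average of $|\Phi|$ over $B(z,r)$ is at most $C|z|^{k-n}$, uniformly in $r$. This is clear for $r\le|z|/2$, and otherwise it follows from $B(z,r)\subset B(0,3r)$. We may therefore average (9) over $B(x,r)$ and let $r\to0$ by dominated convergence. By (7), this applies at $\nu$-almost every $x$.

Finally, $|\Phi|=K/(n\omega_n^{k/n}\sqrt\ell)$, so (9) gives
$$\beta_\nabla|u|^{q'}\le\kappa(K*f)^{q'}\qquad\nu\text{-a.e.}$$
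Thus (a) follows from (7). ∎

## 5. Sharpness: proof of (c)

We use the test functions of Moser and Adams [Mo, A2]. Take $x_0=0$, and put $\alpha=k$ in case (a). For large $N$ let
$$h_N(x)=\min\{|x|^{-\alpha},e^{\alpha N}\}\,1_{\{|x|<1\}},\qquad B_N=B(0,e^{-N}).$$
Since $h_N$ is radial and nonincreasing, the substitution $\sigma=\omega_nr^n$ gives
$$\|h_N\|_{p,q}^q=n\,\omega_n^{q/p}\Big(N+\frac1{\alpha q}\Big).\tag{10}$$

*Case (a).* Let $\beta>\beta_\nabla$, and choose $\theta\in(0,1)$ with $\theta^{q'}\beta>\beta_\nabla$. Take a smooth $\psi$ on $\mathbb R$ with
$$\psi'\in C_c^\infty(0,1),\qquad0\le\psi'\le1,\qquad\psi(0)=0,\qquad\psi(1)=\theta.$$
For large $N$, the function $u_N=N\psi(\tau/N)$ belongs to $C_c^\infty(\Omega)$ and equals $\theta N$ on $B_N$. By (8),
$$|\nabla^ku_N|\le(\sqrt\ell+C/N)\,h_N.$$
Put $v_N=u_N/\|\nabla^ku_N\|_{p,q}$. By (10), $\beta_\nabla v_N^{q'}\ge(\theta^{q'}-o(1))\,d\,N$ on $B_N$. Hence (2) gives
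$$\int_\Omega e^{\beta v_N^{q'}}d\nu\ge C_0\exp\Big(\big(\theta^{q'}\beta/\beta_\nabla-1-o(1)\big)\,d\,N\Big)\longrightarrow\infty.$$

*Case (b).* Fix $0<\rho\le1$ with $B(0,\rho)\subset\Omega$, and put $f_N=h_N1_{B(0,\rho)}$. For $x\in B_N$,
$$\gamma(\alpha)I_\alpha f_N(x)\ge\int_{|y|<\rho}(|y|+e^{-N})^{-n}\,dy=n\omega_nN+O(1).$$
By (10), $\beta_I\big(I_\alpha f_N/\|f_N\|_{p,q}\big)^{q'}\ge(1-o(1))\,d\,N$ on $B_N$. We conclude from (2) as before. ∎

This completes the proof of the theorem.

## 6. A by-product: the endpoint for $q=\infty$

Let $\|f\|_{p,\infty}=\sup_\sigma\sigma^{1/p}f^*(\sigma)$, and assume (1) and (2). By [RS, Theorem 1.5], the integral $\int_\Omega e^{\beta|u|}d\nu$ is uniformly bounded for $\|\nabla^ku\|_{n/k,\infty}\le1$ if $\beta<d\,\omega_n^{k/n}\sqrt\ell$, and it is not if $\beta$ exceeds this value. Open Question 1.7 of [RS] asks whether the bound fails at the endpoint, as it does for $k=1$ by [C]. Formula (8) shows that it does.

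**Proposition.** *Assume (2), and let $1\le k<n$. There is $v\in W_0^kL^{n/k,\infty}(\Omega)$ with $\|\nabla^kv\|_{n/k,\infty}\le1$ and*
$$\int_\Omega\exp\big(d\,\omega_n^{k/n}\sqrt\ell\,|v|\big)\,d\nu=\infty.$$

*Proof.* Take $x_0=0$. Choose a smooth $w:\mathbb R\to(0,1]$ with $w(t)=1$ for $t\le1$ and $w(t)=e^{-t}$ for $t\ge2$. Then $|w^{(j)}|\le C_jw$ for every $j$. Put
$$G(t)=\int_0^t\big(1-w(r/N)\big)\,dr,\qquad u=G\circ\tau.$$
Fix $N$ large. Then $u$ is supported in $\overline{B_N}\subset\Omega$, and (8) gives
$$|x|^k|\nabla^ku|\le\sqrt\ell\,\big(1-w(\tau/N)\big)+\frac CN\,w(\tau/N)\le\sqrt\ell.$$
Also $|\nabla^ju|\le C|x|^{-j}$ for $1\le j\le k<n$, so these are weak derivatives on all of $\mathbb R^n$. Since $\||x|^{-k}\|_{n/k,\infty}=\omega_n^{k/n}$, the function $v=u/(\omega_n^{k/n}\sqrt\ell)$ is admissible.

Finally, $u\ge\tau-N\int_0^\infty w$. The integrand in the statement is therefore at least a positive multiple of $|x|^{-d}$. By (2),
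$$\int_\Omega|x|^{-d}\,d\nu=\int_0^\infty\nu\big(B(0,\lambda^{-1/d})\big)\,d\lambda=\infty.\qquad∎$$

**Remark (Adams's operator).** Let $D^k=(-\Delta)^{k/2}$ for even $k$ and $D^k=\nabla(-\Delta)^{(k-1)/2}$ for odd $k$. Sections 4–6 apply unchanged with $D^k$ in place of $\nabla^k$, and with the constant $|x|^k|D^k\tau|$ in place of $\sqrt\ell$. This constant is positive for $k<n$, because
$$-\Delta\tau=(n-2)|x|^{-2},\qquad-\Delta|x|^{-a}=a(n-a-2)|x|^{-a-2}.$$
This gives the sharp inequality for $D^k$ treated in [RS, Theorem 1.3]. It also answers the part of Open Question 1.7 that concerns $D^k$.
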